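\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\title{On common ancestors of pairs in the CRT: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k$ be the number of distinct last common ancestors of $k$ independent uniform pairs of points in the Brownian CRT. Chapuy proved that $S_k/(\sqrt{k}\log k)$ tends to $1/\sqrt{2\pi}$ in $L^2$. Haas and Miermont gave a second proof through the theory of fragmentations, which also yields almost sure convergence.

This note gives a short elementary proof of both statements. We cut the tree at the common ancestor of one extra pair. The same cut gives an exact formula for the increments of the mean and a contraction inequality for the variance. As a result, $S_k-\sqrt{k}\log k/\sqrt{2\pi}$ is $O(\sqrt{k})$ in $L^2$.

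We also shorten the derivation of Chapuy's recurrence for the moments of the edge-density of the Brownian co-graphon.
\end{abstract}

\section{Introduction and main results}

Cographs are the graphs with no induced path on four vertices. Bassino et al.~\cite{bbfgmp} identified the limit of a large uniform cograph as the case $p=1/2$ of a random graphon $\mathbf{W}^p$, built on the Brownian Continuum Random Tree (CRT). Each branchpoint of the CRT is marked independently with probability $p$, and two points $x,y$ are adjacent when their last common ancestor $x\wedge y$ is marked. Let $\Lambda_p$ be the edge-density of $\mathbf{W}^p$.

Given the CRT, sample $X_1,Y_1,X_2,Y_2,\dots$ independently from its mass measure, and set
$$
Z_i:=X_i\wedge Y_i,\qquad S_k:=|\{Z_1,\dots,Z_k\}|,\qquad S_0:=0.
$$
The first $k$ pairs are all edges exactly when these $S_k$ branchpoints are all marked, so $\E\Lambda_p^k=\E p^{S_k}$. Graphons play no further role in this note.

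Chapuy~\cite{chapuy} obtained an exact result and an asymptotic result on $S_k$. The exact one is a recurrence, in which $(2n-1)!!=1\cdot3\cdots(2n-1)$ and $(-1)!!=1$.

\begin{theorem}[{\cite[Theorem 1.1]{chapuy}}]\label{thm:rec}
The numbers $a_k(p):=\E p^{S_k}$ satisfy $a_0(p)=1$ and, for $k\geq1$,
$$
a_k(p)=\sum_{\substack{k_1+k_2+k_3=k,\ k_i\geq0\\ k_1+k_3>0,\ k_2+k_3>0}}
a_{k_1}(p)\,a_{k_2}(p)\,\frac{k!}{k_1!k_2!k_3!}\,
\frac{(4k_1+2k_3-3)!!\,(4k_2+2k_3-3)!!\,2^{k_3-1}}{(4k-3)!!}\,p^{\mathbf{1}_{k_3\neq0}}.
$$
\end{theorem}

The asymptotic result~\cite[Theorem 1.2]{chapuy} is much the harder of the two, and it is our main subject. We prove it with an error term. Throughout, $c:=1/\sqrt{2\pi}$, the norm $\|\cdot\|_2$ is that of $L^2$, and all constants implicit in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
For $k\geq1$,
\begin{equation}\label{eq:main}
\big\|S_k-c\sqrt{k}\log k\big\|_2=O(\sqrt{k}).
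\end{equation}
In particular, $\dfrac{S_k}{\sqrt{k}\log k}\longrightarrow\dfrac{1}{\sqrt{2\pi}}$ in $L^2$, in expectation and in probability.
\end{theorem}

The error term is small enough to recover the following result of Haas and Miermont.

\begin{corollary}[{\cite[Theorem 1.1]{HM}}]\label{cor:as}
The convergence in Theorem~\ref{thm:main} also holds almost surely.
\end{corollary}

\section{Comments, earlier proofs, and plan}

We know of two earlier proofs of the convergence in Theorem~\ref{thm:main}. Chapuy~\cite{chapuy} expresses $\E S_k$ and $\E S_k^2$ as twofold and fourfold sums of Catalan numbers, weighted by inclusion-exclusion series. He evaluates them with approximation theorems for Riemann sums involving the divisor function, proved for that purpose. Haas and Miermont~\cite{HM} treat a large class of fragmentation trees, and groups of any fixed size in place of pairs. They view $S_k$ as the number of occupied urns in Karlin's scheme~\cite{karlin}, and count the large urns by extending work of Shi~\cite{shi}. This takes renewal theory for the tagged fragment and two concentration inequalities.

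The proof below covers only the Brownian case, and needs none of these tools. The point $Z_{k+1}$ cuts the tree into three pieces, with masses $\Delta_0,\Delta_1,\Delta_2$, and we make two observations.
\begin{itemize}
\item The ancestor $Z_{k+1}$ is new with probability $\E(1-2\Delta_1\Delta_2)^k$. This is an elementary integral over the sphere, and the logarithm comes from $\int d\theta/\sin\theta$.
\item Up to the length of one path, $S_k$ is the sum of its analogues in the three pieces. On average only $3/5$ of the pairs stay inside a piece, so the variance satisfies a contraction inequality. No second moment of $S_k$ has to be computed.
\end{itemize}

The ingredients are classical, and our contribution is to combine them for this problem. The three-piece decomposition of the CRT is due to Aldous~\cite{aldous94}; see also~\cite[Section 3]{CH}. We use its finite version, forms of which appear in work on common subtrees of random trees~\cite{khezeli}, and we reprove it by counting. Writing the probability of a new value in terms of a size-biased frequency is standard for urn schemes, see~\cite{GHP}. The variance bound follows the idea of R\"osler's contraction argument for Quicksort~\cite{rosler}.

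It is natural to ask whether $(S_k-\E S_k)/\sqrt{k}$ converges in law, by analogy with the additive functional of toll $\sqrt{n}$ studied by Fill and Kapur~\cite{FK}. We do not address this question, nor the deviation estimates of~\cite{chapuy}.

\medskip

Section~\ref{sec:skeletons} recalls the one fact about the CRT that we use, and proves Theorem~\ref{thm:rec}. That proof keeps Chapuy's root decomposition, and only the counting is shorter. Section~\ref{sec:convergence} proves Theorem~\ref{thm:main}, without using Theorem~\ref{thm:rec}. Section~\ref{sec:remaining} deduces Corollary~\ref{cor:as}.

\section{Skeletons and proof of Theorem~\ref{thm:rec}}
\label{sec:skeletons}

A \emph{tree on} a set $L$ of size $n\geq1$ is a rooted tree whose root has one child, whose other internal vertices have two unordered children, and whose leaves are labelled bijectively by $L$. It has $2n-1$ edges. For $x\notin L$, each tree on $L\cup\{x\}$ is obtained exactly once by grafting the leaf $x$ onto the middle of an edge of a tree on $L$ (R\'emy~\cite{remy}). Hence there are $(2n-3)!!$ trees on $L$. Moreover, a uniform tree stays uniform when a new leaf is grafted onto a uniform edge, and when a prescribed leaf is removed.

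Our only input on the CRT, which is also the starting point of~\cite{chapuy}, is the following classical fact (\cite{aldous93}, see also~\cite[Section 2]{legall}): \emph{the combinatorial skeleton of the subtree spanned by the root and $n$ points sampled independently from the mass measure is a uniform tree on these $n$ points.}

Removing leaves does not affect which of the remaining pairs share their last common ancestor. We deduce:
\begin{itemize}
\item[(R)] In a uniform tree on any set, the number of distinct last common ancestors of $\ell$ prescribed disjoint pairs of leaves has the law of $S_\ell$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
In the skeleton of the first $k$ pairs, let $v$ be the child of the root, and order the two subtrees of $v$ by a fair coin. Their leaf sets form a given ordered partition $(L_1,L_2)$ into nonempty parts with probability
$$
\frac{(2|L_1|-3)!!\,(2|L_2|-3)!!}{2\,(4k-3)!!},
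$$
and given this event the two subtrees are independent and uniform. Suppose that $k_1$ pairs lie in $L_1$, that $k_2$ pairs lie in $L_2$, and that $k_3$ pairs are split, so that $|L_r|=2k_r+k_3$. The split pairs are those with last common ancestor $v$. By (R), the conditional expectation of $p^{S_k}$ is $a_{k_1}(p)a_{k_2}(p)p^{\mathbf{1}_{k_3\neq0}}$. There are $2^{k_3}k!/(k_1!k_2!k_3!)$ such partitions, and summing gives the formula.
\end{proof}

\section{Convergence of $S_k/(\sqrt{k}\log k)$}
\label{sec:convergence}

We write $m_k:=\E S_k$ and $\sigma_k:=\|S_k-m_k\|_2$.

\subsection{Cutting at a common ancestor}

Fix $k\geq1$ and cut the skeleton of the first $k+1$ pairs at the vertex $Z_{k+1}$. This gives three pieces $\tau_0,\tau_1,\tau_2$, containing respectively the root, $X_{k+1}$ and $Y_{k+1}$. The vertex $Z_{k+1}$ becomes a leaf of $\tau_0$ and the root of both $\tau_1$ and $\tau_2$. Each of the $2k$ points $X_1,Y_1,\dots,X_k,Y_k$ receives the \emph{colour} $j$ if it lies in $\tau_j$. Thus $\tau_j$ is a tree on the points of colour $j$ together with one extra leaf.

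Let $U=(U_0,U_1,U_2)$ be uniform on the unit sphere of $\mathbb{R}^3$ and put $\Delta_j:=U_j^2$, so that $\Delta_0+\Delta_1+\Delta_2=1$. By Archimedes' theorem, $U_0$ is uniform on $[-1,1]$, and
\begin{equation}\label{eq:sphere}
(U_1,U_2)=\sqrt{1-U_0^2}\,(\cos\phi,\sin\phi)
\end{equation}
for a uniform angle $\phi$ independent of $U_0$.

\begin{lemma}\label{lemma:cut}
Given the colouring, $\tau_0,\tau_1,\tau_2$ are independent uniform trees. The colouring has the law obtained by first sampling $U$, and then giving each point, independently, the colour $j$ with probability $\Delta_j$.
\end{lemma}

\begin{proof}
Fix a colouring, with $n_j$ points of colour $j$. Cutting is a bijection from the skeletons with this colouring to the triples of trees on three prescribed sets, of sizes $n_j+1$. This proves the first claim, and shows that the colouring has probability $\prod_j(2n_j-1)!!/(4k+1)!!$.

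A standard Gaussian vector of $\mathbb{R}^3$ can be written $G=|G|\,U$ with $|G|$ independent of $U$, and $\E|G|^{4k}=(4k+1)!!$. Since $n_0+n_1+n_2=2k$,
$$
\prod_j(2n_j-1)!!=\E\prod_jG_j^{2n_j}=(4k+1)!!\;\E\prod_j\Delta_j^{n_j}.
$$
So the colouring has probability $\E\prod_j\Delta_j^{n_j}$, which is the second claim.
\end{proof}

\subsection{First moment}

\begin{proposition}\label{prop:mean}
For $k\geq1$, we have $m_k=c\sqrt{k}\log k+O(\sqrt{k})$.
\end{proposition}

\begin{proof}
For $i\leq k$, we have $Z_i=Z_{k+1}$ if and only if the two colours of $X_i,Y_i$ are $1$ and $2$, in either order. Lemma~\ref{lemma:cut} therefore gives
\begin{equation}\label{eq:increment}
m_{k+1}-m_k=\E(1-W)^k,\qquad W:=2\Delta_1\Delta_2.
\end{equation}

By~\eqref{eq:sphere}, $\sqrt{2W}=(1-U_0^2)\,|\sin2\phi|$. The second factor has the law of $\sin\theta$, with $\theta$ uniform on $[0,\pi/2]$. The first factor satisfies, for all $r\geq0$,
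$$
\Prob(1-U_0^2\leq r)=1-\sqrt{\max(1-r,0)}=\frac r2+O(r^2).
$$
Let $0<w\leq1$ and $t:=\sqrt{2w}<\pi/2$. The angles $\theta\leq t$ have probability $O(t)$. Using $1/\sin\theta=1/\theta+O(1)$ for the others, we get
$$
\Prob(W\leq w)=O(t)+\frac2\pi\int_t^{\pi/2}\Big(\frac{t}{2\sin\theta}+O\Big(\frac{t^2}{\theta^2}\Big)\Big)d\theta
=\frac t\pi\log\frac1t+O(t)
=\frac{\sqrt w}{\pi\sqrt2}\Big(\log\frac1w+O(1)\Big).
$$

Now write $(1-W)^k=\int_W^1k(1-w)^{k-1}dw$, take expectations and put $w=s/k$:
$$
\E(1-W)^k=\frac{1}{\pi\sqrt{2k}}\int_0^k\big(\log k-\log s+O(1)\big)\sqrt s\,\Big(1-\frac sk\Big)^{k-1}ds.
$$
For $k\geq2$ we have $(1-s/k)^{k-1}\leq e^{-s/2}$, so the terms $-\log s+O(1)$ contribute $O(1)$ to the integral. The coefficient of $\log k$ is a beta integral, equal to $k^{3/2}\,\Gamma(\frac32)\Gamma(k)/\Gamma(k+\frac32)=\frac{\sqrt\pi}{2}+O(\frac1k)$. Hence
$$
m_{k+1}-m_k=\frac{c\log k}{2\sqrt k}+O\Big(\frac1{\sqrt k}\Big),
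$$
and the proposition follows by summation.
\end{proof}

\subsection{Second moment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\geq1$ and let $M:=\max_{1\leq\ell\leq n}\sigma_\ell/\sqrt\ell$, which is finite because $S_\ell\leq\ell$. Take $1\leq k\leq n$ and cut at $Z_{k+1}$ as above. Among the first $k$ pairs, let $N_j$ be the number of those whose two points have colour $j$, and let $S^{(j)}$ be the number of their distinct last common ancestors. We write
$$
S_k-c\sqrt k\log k=
\underbrace{\sum_j\big(S^{(j)}-m_{N_j}\big)}_{A}
+\underbrace{\sum_jm_{N_j}-c\sqrt k\log k}_{B}
+\underbrace{S_k-\sum_jS^{(j)}}_{D}
$$
and bound the three terms. Expectations of functions of $(N_0,N_1,N_2)$ may be computed in the model of Lemma~\ref{lemma:cut}. There, given $U$, the variable $N_j$ is binomial with parameters $k$ and $\Delta_j^2$.

\smallskip
\noindent{\bf (i) Fluctuations inside the pieces.}
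By Lemma~\ref{lemma:cut} and (R), given the colouring, the three summands of $A$ are independent and centred, with variances $\sigma_{N_j}^2\leq M^2N_j$. Since $\E N_j=k\,\E U_0^4=k/5$, we obtain
$$
\E A^2\leq\tfrac35M^2k.
$$

\smallskip
\noindent{\bf (ii) The three means.}
For $1\leq\ell\leq k$ we have $0\leq\sqrt\ell\log(k/\ell)\leq\sqrt k$. So Proposition~\ref{prop:mean} gives $m_\ell=c\sqrt\ell\log k+O(\sqrt k)$, which also holds for $\ell=0$. As $\sum_j\Delta_j=1$,
$$
B=c\log k\sum_j\big(\sqrt{N_j}-\Delta_j\sqrt k\big)+O(\sqrt k).
$$
A binomial variable $N$ of mean $\lambda>0$ satisfies $\E(\sqrt N-\sqrt\lambda)^2\leq\E(N-\lambda)^2/\lambda\leq1$. Applying this given $U$, with $\lambda=k\Delta_j^2$, we get
$$
\|B\|_2\leq3c\log k+O(\sqrt k)=O(\sqrt k).
$$

\smallskip
\noindent{\bf (iii) Pairs with two colours.}
The ancestors counted by $S^{(j)}$ are branchpoints of $\tau_j$, so none is counted for two values of $j$. The last common ancestor of a pair with two different colours lies on the path from the root to $Z_{k+1}$. Hence $0\leq D\leq H$, where $H$ is the number of edges between the root and $X_{k+1}$ in the skeleton.

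Let $H_i$ be the depth of a prescribed leaf in a uniform tree with $i$ leaves, so that $H_1=1$ and $H$ has the law of $H_{2k+2}$. Grafting a leaf onto a uniform edge increases this depth by one with probability $H_i/(2i-1)$, and otherwise leaves it unchanged. Therefore
$$
\E\big[H_{i+1}(H_{i+1}+1)\big]=\frac{2i+1}{2i-1}\,\E\big[H_i(H_i+1)\big].
$$
This telescopes to $\E[H_i(H_i+1)]=4i-2$, whence $\E D^2\leq8k+6$.

\smallskip
\noindent{\bf (iv) Conclusion.}
By the triangle inequality, there is an absolute constant $C$ such that, for $1\leq k\leq n$,
\begin{equation}\label{eq:contraction}
\sigma_k\leq\big\|S_k-c\sqrt k\log k\big\|_2\leq\Big(\sqrt{3/5}\,M+C\Big)\sqrt k.
\end{equation}
Dividing by $\sqrt k$ and maximizing over $k$ gives $M\leq\sqrt{3/5}\,M+C$. Thus $M\leq5C$ for every $n$, and~\eqref{eq:contraction} yields~\eqref{eq:main}.
\end{proof}

\section{Remaining proof}
\label{sec:remaining}

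\begin{proof}[Proof of Corollary~\ref{cor:as}]
For $k\geq2$ let $Q_k:=S_k/(\sqrt k\log k)$. By~\eqref{eq:main}, $\E(Q_k-c)^2=O(1/\log^2k)$. For fixed $q>1$, this bound is summable along the sequence $k=\lceil q^i\rceil$, $i\geq1$, so $Q_k\to c$ almost surely along that sequence. Since $S_k$ is nondecreasing in $k$, it follows that almost surely
$$
c/\sqrt q\leq\liminf_{k\to\infty}Q_k\leq\limsup_{k\to\infty}Q_k\leq c\sqrt q.
$$
Letting $q$ decrease to $1$ through rational values ends the proof.
\end{proof}

\end{document}
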